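# Quadrics and smaller forbidden parts in degenerate Turán problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukh proved that $\mathrm{ex}(n,K_{s,t})=\Theta(n^{2-1/s})$ for $t>9^{s+o(s)}$. Chen, Liu, Yang and Ye extended this to apex hypergraphs: if a $(d-1)$-partite $(d-1)$-graph $H$ has $S$ edges, then $\mathrm{ex}(n,H(t))=\Omega(n^{d-1/S})$ for $t>9^{S+o(S)}$. We lower the base from $9$ to $2^{9/4}<4.76$ for every $H$, and to $4$ when $H$ has $o(S)$ vertices. For graphs, $t>2^{\lceil 9s/4\rceil+2}$ suffices for every $s$. In the sided Zarankiewicz problem we lower the base from $3$ to $2$, and for dense $H$ we obtain a threshold that is subexponential in $S$.

## 1. Introduction

Let $d\ge2$, and let $H$ be a $(d-1)$-partite $(d-1)$-uniform hypergraph with $S\ge1$ edges and $\sigma$ vertices. The $d$-uniform hypergraph $H(t)$ is obtained by adding $t$ new *apex* vertices, each with link $H$. When $d=2$, we have $H(t)=K_{S,t}$.

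We assume that $H$ has no isolated vertices, since deleting them only strengthens a lower bound. Let $k$ be the largest size of a vertex set that meets each edge of $H$ at most once. Then
$$k\le S,\qquad k\le\sigma\le(d-1)S.$$

We also consider the *sided* problem, in which the parts of $H$ are ordered and the apex part comes last. Let $z(n,H(t))$ be the maximum number of edges in a $d$-partite $d$-graph, with ordered parts of size $n$, containing no copy of $H(t)$ that respects the order of the parts.

### Previous results

Kővári, Sós and Turán [9] proved that $\mathrm{ex}(n,K_{s,t})=O(n^{2-1/s})$. The upper bound $O(n^{d-1/S})$ for $H(t)$ is due to Erdős [5] when $H$ is complete multipartite, and to Lee [10] when $H$ is any Sidorenko hypergraph. To my knowledge, the best previous thresholds for the lower bound $\Omega(n^{d-1/S})$ are as follows.

- For $\mathrm{ex}(n,K_{s,t})$, Alon, Rónyai and Szabó [1], improving on [8], require $t>(s-1)!$. Bukh [2] requires $t>9^s s^{4s^{2/3}}$.
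- For $\mathrm{ex}(n,H(t))$, the main theorem of Chen, Liu, Yang and Ye [3] requires
$$t>3^{2S+r+3}(dS^2)^{1+\log r}\,r!=9^{S+o_d(S)},\qquad r=\lfloor(6dS^2)^{1/3}\rfloor .$$
For complete multipartite $H$, Pohoata and Zakharov [11] had earlier obtained a factorial threshold.
- For the sided problem, the threshold is $3^{S+o_d(S)}$, by [2] for graphs and by [3] for hypergraphs. The latter sharpens a result of Mubayi.

### New results

**Theorem 1.** *If $t>2^{2S+\lceil\sigma/4\rceil+2}$, then $\mathrm{ex}(n,H(t))=\Omega(n^{d-1/S})$. In particular,*
$$\mathrm{ex}(n,K_{s,t})=\Theta(n^{2-1/s})\qquad\text{whenever } t>2^{\lceil 9s/4\rceil+2}.$$

For graphs this is smaller than both previous thresholds for every $s\ge15$. As a hypergraph example, $\mathrm{ex}(n,C_6(t))=\Theta(n^{17/6})$ for $t>2^{16}$, whereas the threshold in [3] exceeds $10^{21}$.

The next theorem handles bases with many more vertices than edges. Throughout the paper, put $T=S\sigma+1$.

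**Theorem 2.** *If $t>2^{2S+k/4}\,T^{2\lceil(2T)^{1/3}\rceil}$, then $\mathrm{ex}(n,H(t))=\Omega(n^{d-1/S})$.*

For fixed $d$, this threshold is at most $2^{9S/4+o(S)}$ for **every** $H$. It is $4^{S+o(S)}$ when $k=o(S)$, for example for balanced complete multipartite bases with $d\ge3$ and for hypercubes. By [10], both theorems give the exact order of magnitude whenever $H$ is Sidorenko.

**Theorem 3.** *If*
$$t>\min\Big\{2^S\,T^{2\lceil(2T)^{1/3}\rceil},\ \ T^{2\lceil\sqrt T\rceil}\Big\},$$
*then $z(n,H(t))=\Omega(n^{d-1/S})$. If $k\le2$, the same lower bound holds for $\mathrm{ex}(n,H(t))$.*

The first term is $2^{S+o_d(S)}$. The second is subexponential in $S$ when $\sigma=o(S/\log^2S)$. Two consequences are:

- For the sided problem for $K^{(d)}_{s,\dots,s,t}$ with $d\ge3$, the threshold drops from $\exp(\Theta(s^{d-1}))$ to $\exp(O_d(s^{d/2}\log s))$.
- For the Turán problem for $K^{(d)}_{2,\dots,2,t}$, it drops from $\exp(\Theta(2^d))$ to $\exp(O(d^{3/2}2^{d/2}))$.

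The Turán thresholds for general $H$ remain exponential in $S$. In Section 7 we also show that Lee's conjecture, which [3] proves for Sidorenko bases, fails as stated for the loose triangle.

### Method

We follow Bukh's random algebraic method [2], in the multilinear form of [3]. Those papers use cubic polynomials on a variety that has no small linearly dependent subsets. Our changes are as follows.

1. We use quadrics. Linear relations between evaluations of quadrics correspond to totally isotropic subspaces, which gives an accurate dimension count. This correspondence is classical in the theory of self-associated point sets [4].
2. We allow the variety to contain small dependent sets and delete the points they cover.
3. We use the same dimension count to exclude curves from common neighbourhoods. Theorem 1 therefore needs no equations of degree above two.
4. For Theorems 2 and 3, we give a few variables high degree. A common neighbourhood can then be too large only if one very unlikely event occurs, or many equations degenerate at once.

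## 2. Conventions and standard facts

Let $\mathbb K$ be the algebraic closure of $\mathbb F_3$, and let $q\to\infty$ through powers of $3$. Implicit constants do not depend on $q$. A point is *rational* if its coordinates lie in $\mathbb F_q$. We write $Z(f_1,\dots,f_m)\subseteq\mathbb K^N$ for a common zero set. Dimensions and irreducible components are taken over $\mathbb K$.

We use three standard facts.

**(F1) Bézout's inequality** [7]. Define the degree of a closed set as the sum of the degrees of its components. Then $\deg(X\cap X')\le\deg X\cdot\deg X'$. In particular, if $\deg f_i\le\delta_i$ and $\delta_i\ge1$, then $Z(f_1,\dots,f_m)$ has at most $\prod_i\delta_i$ components.

**(F2)** A fixed constructible set of dimension at most $a$ has $O(q^a)$ rational points.

**(F3) Chevalley's theorem and fibre dimension.** Let $\pi$ be a regular map on a constructible set $X$, and let $a\ge0$. The points whose fibre in $X$ has dimension at least $a$ form a constructible set of dimension at most $\dim X-a$. If all fibres have dimension at most $a$, then $\dim X\le\dim\pi(X)+a$.

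Let $P_m$ be the space of polynomials of degree at most $m$ in $x_1,\dots,x_N$. Every polynomial space $V$ below is spanned by finitely many monomials, contains $P_1$, and does not depend on $q$. A *random element* of $V$ has independent uniform coefficients in $\mathbb F_q$.

A set of points is *$V$-independent* if its evaluation functionals on $V$ are linearly independent. A *$V$-circuit* is a minimal dependent set. Any two distinct points are $P_1$-independent. Taking products of two affine functions shows that any three distinct points are $P_2$-independent.

A random element of $V$ takes independent uniform values on a $V$-independent set of rational points. Pairwise independence and Chebyshev's inequality give the following.

**(F4)** The number of rational common zeros of $N-S$ independent random polynomials has mean $q^S$ and variance at most $q^S$. Hence it is $(1+o(1))q^S$ with probability $1-o(1)$.

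## 3. From point sets to hypergraphs

The next lemma isolates the part of the argument that we take from [2, 3].

**Lemma 4.** *Fix $N$, $V$ and $D$. Suppose that for every large $q$ there is a random set $Y\subseteq\mathbb F_q^N$ with the following properties.*

- **(T1)** *With probability $1-o(1)$, we have $q^S/2\le|Y|\le2q^S$.*
- **(T2)** *If $h_1,\dots,h_S$ are random elements of $V$, independent of each other and of $Y$, then*
$$\Pr\big[\,|Y\cap Z(h_1,\dots,h_S)|>D\,\big]=O(q^{-T}).$$

*Then $z(n,H(t))=\Omega(n^{d-1/S})$ for $t>D$. The same lower bound holds for $\mathrm{ex}(n,H(t))$ if, in addition:*

- **(T3)** *Every set of at most $k$ points of $Y$ is $V$-independent.*

*Proof.* By Markov's inequality we can fix a set $Y$ of the size given in (T1) for which the conditional probability in (T2) is at most $q^{-S\sigma-1/2}$. The parts of our hypergraph are $d$ disjoint copies of $Y$.

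*The sided problem.* For each $\mathbf y\in Y^{d-1}$, choose an independent random $h_{\mathbf y}\in V$. Declare $(\mathbf y,y_d)$ to be an edge when $h_{\mathbf y}(y_d)=0$.

There are $O(q^{S\sigma})$ order-respecting placements of $H$ in the first $d-1$ parts. For each placement, the possible apex vertices are the common zeros in $Y$ of $S$ independent random polynomials. By the union bound, with probability $1-o(1)$ no placement has more than $D$ apex vertices.

*The Turán problem.* Choose a random $F\in V^{\otimes d}$, viewed as a polynomial in $d$ blocks of variables. Declare $(y_1,\dots,y_d)$ to be an edge when $F(y_1,\dots,y_d)=0$.

In a copy of $H(t)$, one edge of $H$ occupies $d-1$ parts, so all apex vertices lie in the remaining part. By symmetry, suppose it is the last part. Every edge of $H$ then has one vertex in each of the other parts, so each of these parts contains at most $k$ vertices of $H$.

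Fix such a placement of $H$. By (T3), the points used in each part are $V$-independent. The $S$ functionals
$$\mathrm{ev}_{y_1}\otimes\dots\otimes\mathrm{ev}_{y_{d-1}}$$
given by the edges of $H$ are distinct members of a tensor product of independent families, so they are linearly independent. Thus the linear map that sends $F$ to the corresponding $S$ polynomials $F(y_1,\dots,y_{d-1},\cdot)$ is onto $V^S$. These polynomials are therefore independent random elements of $V$.

There are $O(q^{S\sigma})$ placements in total. Hence, with probability $1-o(1)$, the hypergraph is $H(t)$-free.

*Counting edges.* In both constructions, the edge indicators are pairwise independent with mean $1/q$. Since $|Y|^d/q\to\infty$, there are at least $|Y|^d/(2q)$ edges with probability $1-o(1)$.

Given a large $n$, choose $q$ with $2n\le q^S<2\cdot3^Sn$. Then $|Y|\ge n$ and $q\le6n^{1/S}$. Restrict each part to a random subset, of size $n$ for the sided problem and of size $\lfloor n/d\rfloor$ for the Turán problem. Some restriction has edge density at least $n^{-1/S}/12$ between its parts. ∎

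## 4. The dimension of the set of quadratic relations

Let $R_u\subseteq(\mathbb K^N)^u$ be the set of tuples $(y_1,\dots,y_u)$ for which there are scalars $\lambda_1,\dots,\lambda_u$, all nonzero, with
$$\sum_{i=1}^u\lambda_if(y_i)=0\qquad\text{for every }f\in P_2. \tag{1}$$
If $V\supseteq P_2$, then every ordered $V$-circuit of size $u$ belongs to $R_u$, and $u\ge4$. Define
$$X_u=\{A\in\mathbb K^{(N+1)\times u}:AA^{\mathsf T}=0\},\qquad \Delta_u=\dim X_u-1 .$$

**Lemma 5.**

*(a) The set $R_u$ is constructible, and $\dim R_u\le\Delta_u$.*

*(b) We have $\Delta_{u+1}\le\Delta_u+N+1$.*

*(c) If $4\le u\le4(N-2S)-5$, then $\Delta_u\le(u-1)(N-S)+S-1$.*

*Proof.* (a) Let $v_i$ be the column vector $(1,y_i)$. Relation (1) says that $\sum_i\lambda_iv_iv_i^{\mathsf T}=0$. Equivalently, the matrix with columns $\sqrt{\lambda_i}\,v_i$ lies in $X_u$.

Consider the open subset of $X_u$ on which the top row has no zero entry. Dividing each column by its top entry maps this subset onto $R_u$. Every nonempty fibre is invariant under multiplication by nonzero scalars, so it has dimension at least one. Now apply (F3).

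(b) The set $X_{u+1}$ is a cone, so each of its components contains the origin. Setting the last column to zero imposes $N+1$ linear equations and gives $X_u$. Each equation lowers the dimension by at most one.

(c) The row space of a matrix $A\in X_u$ is totally isotropic for the standard bilinear form on $\mathbb K^u$. Its dimension $e$ therefore satisfies $e\le\min\{u/2,N+1\}$.

At an $e\times u$ matrix $B$ of rank $e$, the map $B\mapsto BB^{\mathsf T}$ has differential $C\mapsto BC^{\mathsf T}+CB^{\mathsf T}$. This differential is onto the symmetric matrices, since the characteristic is not $2$. The rank-$e$ solutions of $BB^{\mathsf T}=0$ thus have dimension $eu-e(e+1)/2$.

Subtracting $e^2$ for the choice of basis, the totally isotropic $e$-spaces form a family of dimension $e(u-e)-e(e+1)/2$. Choosing $N+1$ rows in such a space adds $(N+1)e$ parameters. So the rank-$e$ part of $X_u$ has dimension at most
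$$\varphi(e)=e(u-e)-\frac{e(e+1)}2+(N+1)e.$$
With $x=u/2-e\ge0$, expansion gives
$$\varphi(u/2)-\varphi(e)=x(N+1-e)+\frac{x(x-1)}2\ge-\frac18 .$$
Since $\varphi(u/2)=uN/2+u(u+2)/8$, we obtain
$$\Delta_u\le\frac{uN}2+\frac{(u-2)(u+4)+1}8 .$$
Consequently,
$$\Delta_u-(u-1)(N-S)-S\le\frac{1-(u-2)(4N-8S-u-4)}8 .$$
By hypothesis, $u-2\ge2$ and $4N-8S-u-4\ge1$, so the right side is negative. The left side is an integer, so it is at most $-1$. ∎

## 5. Proof of Theorem 1

Set
$$N=2S+\lceil\sigma/4\rceil+2,\qquad c=N-S,\qquad V=P_2,\qquad L=\dim V.$$
Lemma 5(c) applies for all $4\le u\le\sigma+3$. We verify (T1)–(T3) with $D=2^N$.

Let $C_u\subseteq R_u$ be the set of ordered $V$-circuits of size $u$. It is defined by rank conditions, so it is constructible. Put
$$I_{m,u}=\{(f_1,\dots,f_m,y_1,\dots,y_u)\in V^m\times C_u:\ f_i(y_j)=0\text{ for all }i,j\}.$$
A circuit of size $u$ imposes exactly $u-1$ linear conditions on each $f_i$. Hence
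$$\dim I_{m,u}\le mL+\Delta_u-m(u-1). \tag{2}$$

**The set $Y$.** Choose independent random $f_1,\dots,f_c\in V$, and let $W=Z(f_1,\dots,f_c)$. Call a point of $W$ *bad* if it lies in a circuit of size at most $\sigma+2$ that is contained in $W$. The other points of this circuit need not be rational. Let $Y$ be the set of rational points of $W$ that are not bad.

Since $k\le\sigma$, property (T3) holds.

**Verification of (T1).** For $4\le u\le\sigma+2$, inequality (2) and Lemma 5(c) give
$$\dim I_{c,u}\le cL+S-1.$$
The tuples $(f_1,\dots,f_c,y)$ with $y$ bad form the union of projections of these sets. By (F2) and (F3), there are $O(q^{cL+S-1})$ such rational tuples.

There are $q^{cL}$ choices of $(f_1,\dots,f_c)$, so the expected number of bad rational points is $O(q^{S-1})$. Markov's inequality and (F4) give (T1).

**Verification of (T2).** Write $f_{c+i}=h_i$ for $1\le i\le S$. Then $\mathbf f=(f_1,\dots,f_N)$ is a uniform rational point of $V^N$.

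Suppose that $|Y\cap Z(\mathbf f)|>2^N$. By (F1), some $y\in Y\cap Z(\mathbf f)$ is not isolated in $Z(\mathbf f)$. It therefore lies on an irreducible curve $\Gamma\subseteq Z(\mathbf f)\subseteq W$. Let $V|_\Gamma$ be the space of restrictions of $V$ to $\Gamma$, and set
$$u=\dim (V|_\Gamma)+1\le L+1.$$

*First, $u\ge\sigma+3$.* A polynomial that vanishes on $\Gamma\setminus\{y\}$ vanishes on $\Gamma$. So the evaluations at some $u-1$ points of $\Gamma\setminus\{y\}$ form a basis of the dual of $V|_\Gamma$. Expressing evaluation at $y$ in this basis shows that $y$ lies in a circuit of size at most $u$ inside $W$. Since $y$ is not bad, $u\ge\sigma+3$.

*Second, the fibre of $I_{N,u}$ over $\mathbf f$ has dimension at least $u$.* The independent $(u-1)$-tuples form a nonempty open subset of $\Gamma^{u-1}$. As $\Gamma^u$ is irreducible, the $u$-tuples all of whose $(u-1)$-subtuples are independent form a dense open subset of $\Gamma^u$. Each of these tuples is a circuit, because any $u$ points of $\Gamma$ are dependent.

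Let $E_u\subseteq V^N$ be the set over which the fibre of $I_{N,u}$ has dimension at least $u$. We have shown that $\mathbf f\in E_u$ for some $u$ with $\sigma+3\le u\le L+1$. By (2) and (F3), $E_u$ is constructible and has codimension at least
$$\gamma_u=(u-1)N+u-\Delta_u .$$
Lemma 5(b) gives $\gamma_{u+1}\ge\gamma_u$. At $u=\sigma+3$, Lemma 5(c) gives
$$\gamma_{\sigma+3}\ge(\sigma+1)S+\sigma+4>T.$$
The sets $E_u$ do not depend on $q$. By (F2), the probability that $\mathbf f$ lies in one of them is $O(q^{-T})$. This proves (T2), and Lemma 4 completes the proof. ∎

## 6. Proofs of Theorems 2 and 3

Let $m\in\{1,2\}$ and $M\ge S$. Set
$$r=\begin{cases}\lceil\sqrt T\rceil&\text{if }m=1,\\ \lceil(2T)^{1/3}\rceil&\text{if }m=2,\end{cases}\qquad N=M+r,\qquad b=\binom{r+1+m}{m}.$$
In both cases $r\ge2$ and
$$(r+1)b-r\ge T. \tag{3}$$
Define
$$V=P_m+\operatorname{span}\{x_i^a:1\le i\le r,\ 1\le a\le T\}\subseteq P_T .$$

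In the next lemma, slicing by the polynomials $g_i$ is Bukh's idea [2]. Counting the steps at which the dimension fails to drop is in the spirit of Tseng [13].

**Lemma 6.** *Let $f_1,\dots,f_M\in V$ and $g_1,\dots,g_r\in P_T$ be independent random polynomials. With probability $1-O(q^{-T})$, they have at most $m^MT^{2r}$ rational common zeros.*

*Proof.* We first show that $Z(\mathbf f,\mathbf g)$ always has at most $m^MT^{2r}$ components.

Introduce variables $w_{i,a}$ for $i\le r$ and $2\le a\le T$. For each $i$, the equations $w_{i,a}=x_i^a$ define a cylinder over a rational normal curve, and this cylinder has degree $T$. In the enlarged set of variables, each $f_j$ can be written with degree at most $m$. Thus $Z(\mathbf f,\mathbf g)$ is isomorphic to the subset of the intersection of the $r$ cylinders cut out by $M$ equations of degree at most $m$ and $r$ equations of degree at most $T$. The bound follows from (F1).

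It remains to show that, with the stated probability, every rational point of $Z(\mathbf f,\mathbf g)$ is isolated.

We use the following observation. Suppose that $a$ of the monomials spanning a polynomial space are linearly independent on a variety $U$. Then a random element of the space vanishes identically on $U$ with probability at most $q^{-a}$. Indeed, once the other coefficients are fixed, at most one choice of these $a$ coefficients works.

Expose $f_1,\dots,f_M,g_1,\dots,g_r$ in this order. By (F1), every zero set considered below has $O(1)$ components. Let $\pi=(x_1,\dots,x_r)$. We bound the probabilities of three events.

**Event A.** Some $f_i$ vanishes on a component of $Z(f_1,\dots,f_{i-1})$ on which $\pi$ is nonconstant.

On such a component some $x_j$ with $j\le r$ is nonconstant, so $1,x_j,\dots,x_j^T$ are linearly independent there. Hence $\Pr[A]=O(q^{-T-1})$.

**Event B.** For some $\zeta\in\mathbb F_q^r$, the set $Z(\mathbf f)\cap\pi^{-1}(\zeta)$ has dimension greater than $r$.

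Fix $\zeta$ and put $Z_i=Z(f_1,\dots,f_i)\cap\pi^{-1}(\zeta)$. Call $i$ a *stall* if $f_i$ vanishes on a component of $Z_{i-1}$ of dimension at least $r+1$. On such a component, some $r+1$ coordinates are algebraically independent. The $b$ monomials of degree at most $m$ in these coordinates are then linearly independent. So, conditionally on $f_1,\dots,f_{i-1}$, step $i$ is a stall with probability $O(q^{-b})$.

Suppose that $Z_M$ has a component $U_M$ of dimension at least $r+1$. Choose components $U_i$ of $Z_i$ with
$$\pi^{-1}(\zeta)=U_0\supseteq U_1\supseteq\dots\supseteq U_M.$$
The dimension starts at $M$ and drops at every step that is not a stall. There must therefore be at least $r+1$ stalls, which has probability $O(q^{-(r+1)b})$. Summing over the $q^r$ choices of $\zeta$ and using (3) gives $\Pr[B]=O(q^{-T})$.

**Event C.** Some $g_i$ vanishes on a positive-dimensional component of $Z(\mathbf f,g_1,\dots,g_{i-1})$.

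Some coordinate is nonconstant on such a component. As for event A, we get $\Pr[C]=O(q^{-T-1})$.

Assume that none of the three events occurs. Let $U$ be a component of $Z(\mathbf f)$ that contains a rational point. We claim that $\dim U\le r$.

If $\pi$ is constant on $U$, its value is rational, and the claim holds because B fails. Otherwise, take a chain $\mathbb K^N=U_0\supseteq\dots\supseteq U_M=U$, where $U_i$ is a component of $Z(f_1,\dots,f_i)$. The map $\pi$ is nonconstant on every $U_i$. Since A fails, every inclusion is strict, and $\dim U\le N-M=r$.

Finally, suppose that a positive-dimensional component of $Z(\mathbf f,\mathbf g)$ contains a rational point. Since C fails, the same chain argument places it inside a component of $Z(\mathbf f)$ of dimension at least $r+1$. This contradicts the claim. ∎

**Proof of Theorem 3.** Take $M=S$ and either value of $m$. Let $Y$ be the set of rational common zeros of independent random $g_1,\dots,g_r\in P_T$. Then (F4) gives (T1), and Lemma 6 gives (T2) with $D=m^ST^{2r}$. If $k\le2$, then (T3) also holds, because $V\supseteq P_1$. Apply Lemma 4. ∎

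**Proof of Theorem 2.** Take $m=2$ and $M=2S+\lfloor k/4\rfloor$. Since $r\ge2$,
$$4(N-2S)-5\ge4\lfloor k/4\rfloor+3\ge k.$$
So Lemma 5(c) applies for all $4\le u\le k$.

Let $Y_0$ be the set of rational common zeros of independent random polynomials
$$f_1,\dots,f_{M-S}\in V,\qquad g_1,\dots,g_r\in P_T .$$
There are $N-S$ polynomials in this list. Obtain $Y$ from $Y_0$ by deleting every point that lies in a $V$-circuit of size at most $k$ contained in $Y_0$. Then (T3) holds.

By Lemma 5(a) and (F2), there are $O(q^{\Delta_u})$ rational $V$-circuits of size $u$. Any $u-1$ points of such a circuit are independent for both $V$ and $P_T$. The circuit therefore lies in $Y_0$ with probability at most $q^{-(u-1)(N-S)}$. By Lemma 5(c), the expected number of deleted points is $O(q^{S-1})$. Markov's inequality and (F4) now give (T1).

Finally, put $f_{M-S+i}=h_i$ for $1\le i\le S$. Lemma 6 gives (T2) with
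$$D=2^MT^{2r}\le2^{2S+k/4}T^{2r}.$$
Apply Lemma 4. ∎

## 7. Lee's conjecture for a non-Sidorenko base

Lee [10] conjectured that $\mathrm{ex}(n,H(t))=\Theta(n^{d-1/s(H)})$ for every $H$ and all large $t$, where $s(H)$ is the Sidorenko exponent. The test case proposed in [3] is the loose triangle $\mathcal L$, with edges $xyz'$, $xy'z$ and $x'yz$. It has $s(\mathcal L)=4$ by [6], so the conjecture predicts $\Theta(n^{15/4})$.

The following adaptation of the removal-lemma argument of Fox, Sah, Sawhney, Stoner and Zhao [6] refutes this prediction. It does not decide whether $\mathrm{ex}(n,\mathcal L(t))=n^{15/4-o(1)}$.

**Proposition 7.** *For every fixed $t$, we have $\mathrm{ex}(n,\mathcal L(t))=o(n^{15/4})$.*

*Proof.* Fix $\varepsilon>0$, let $n$ be large, and put $\delta=\varepsilon n^{3/4}$. Suppose that an $\mathcal L(t)$-free $4$-graph on $n$ vertices has at least $\delta n^3$ edges. Repeatedly delete all edges through a triple of degree less than $\delta$. At least $\delta n^3/2$ edges remain, and every triple now has degree $0$ or at least $\delta$.

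For a vertex $a$, let $G_a$ be the graph of pairs $xy$ with $\deg(axy)>0$. Each triangle $xyz$ of $G_a$ extends to at least $\frac12\deg(axy)\deg(axz)\deg(ayz)$ embeddings of $\mathcal L$ in the link of $a$. Each injection of $V(\mathcal L)$ is an embedding in fewer than $t$ links. Hence
$$\sum_a\ \sum_{\text{triangles }xyz\text{ of }G_a}\deg(axy)\deg(axz)\deg(ayz)\le2tn^6. \tag{4}$$

Put $K=8t/\varepsilon^4$. Call an edge *heavy* if it contains a triple of degree greater than $K\delta$, and *light* otherwise. Choosing $a$ in that triple shows that each heavy edge contributes its own term of size at least $K\delta^3$ to (4). So there are at most $\delta n^3/4$ heavy edges, and at least $\delta n^3/4$ light edges.

Every vertex lies in at most $K\delta n^2$ light edges. Therefore at least $n/(2K)$ vertices $a$ lie in at least $\delta n^2/2$ light edges. For each such $a$, greedy selection among these edges gives at least $n^2/(6K)$ edge-disjoint triangles in $G_a$.

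By the triangle removal lemma [12], an $n$-vertex graph with $\Omega(n^2)$ edge-disjoint triangles has $\Omega(n^3)$ triangles. The left side of (4) is thus $\Omega(n^4\delta^3)=\Omega(n^{25/4})$, a contradiction. ∎
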